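\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\Diamond}
\newcommand{\sm}{\setminus}
\newcommand{\KT}{\mathbf{KT}}
\newcommand{\KM}{\mathbf{KM}}
\newcommand{\KTM}{\mathbf{KTM}}

\title{Canonicity of McKinsey Axioms on Reflexive Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\KTM$, the normal modal logic axiomatized by $\Box p\to p$ and the
McKinsey axiom $\Box\D p\to\D\Box p$, is canonical, has the finite model property
and is decidable. Its frames are exactly the reflexive frames in which every point
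sees a point that sees only itself. No transitivity is assumed. This is the first
case of a complete classification, over $\KT$, of the axioms
$\Box^a\D^c p\to\D^b\Box^d p$ with $a,b,c,d\geq1$. For the resulting logics,
canonicity, strong completeness and first-order definability are equivalent, and
they hold exactly when $c+d\geq3$ or $\min(a,b)\leq3$. The proof uses valuations
which alternate with the distance from a clopen set. These reduce the problem to
the minimal closed generated subframes of a descriptive frame. The threshold
between $3$ and $4$ then comes from the structure of digraphs without even cycles.
\end{abstract}

\section{Introduction}

The standard way of proving a modal logic complete is to show that it is
\emph{canonical}, and the standard way of showing this is to find a first-order
condition which implies the axioms and holds in every descriptive frame for the
logic. For Sahlqvist formulas \cite{Sa75}, and more generally for inductive
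formulas \cite{GV06}, such a condition can be read off the syntax. The simplest
formula to which these results do not apply is the McKinsey axiom
\[
\mathrm{M}:\qquad \Box\D p\to\D\Box p,
\]
which has been a test case for completeness and correspondence theory since the
Lemmon--Scott notes of 1966 \cite{Le77}.

The behaviour of $\mathrm M$ is well understood in two settings. In the presence of
transitivity it is canonical, and says that every point sees a point which sees
only itself \cite{Le77,Jo94}. Segerberg \cite{Se68} proved the finite model
property of $\mathbf{S4M}$, and van Benthem \cite{vB76} showed that every modal
reduction principle is first-order definable on transitive frames. Over the basic
logic $\mathbf K$ the picture is quite different. Fine \cite{Fi75} proved that
$\KM$ has the finite model property. However, its frames are not first-order
definable (van Benthem \cite{vB75}, Goldblatt \cite{Go75}), it is not canonical
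(Goldblatt \cite{Go91}, answering a question from the Lemmon--Scott notes), and it
is not strongly complete (Wang \cite{Wa92}). Lemmon obtained a canonical logic
$\KM^\infty$ by replacing $\mathrm M$ with the infinitely many axioms
\begin{equation}\label{eq:lemmon}
\D\bigwedge_{i=1}^{k}(\Box p_i\vee\Box\neg p_i)\qquad(k\geq1).
\end{equation}
Goldblatt and Hodkinson \cite{GH07} showed that the frames of $\KM^\infty$ are not
first-order definable either, and that each of its axiomatizations contains
infinitely many non-canonical formulas.

These results leave undecided the status of the logic $\KTM$, which lies between
$\KM$ and $\mathbf{S4M}$ and assumes reflexivity but not transitivity. The proofs
for $\mathbf{S4M}$ use transitivity to derive \eqref{eq:lemmon} from $\mathrm M$.
Fine's theorem concerns uniform axioms, in which all variables occur at the same
modal depth, and so does not cover $\Box p\to p$. To our knowledge, the
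completeness, decidability, canonicity and first-order definability of $\KTM$ have
not been settled before.

In the present paper we show that $\KTM$ has all four properties. In particular,
over $\KT$ the whole sequence \eqref{eq:lemmon} follows from its first member. We
also determine how far this phenomenon extends among the axioms
\[
\Box^a\D^c p\to\D^b\Box^d p\qquad(a,b,c,d\geq1),
\]
which are the converses of the Lemmon--Scott axioms. Over $\KT$, such an axiom is
canonical and first-order definable if $c+d\geq3$ or $\min(a,b)\leq3$. In every
other case the logic is neither strongly complete nor first-order definable. For
instance, $\KT\oplus(\Box^3\D p\to\D^3\Box p)$ is canonical, and
$\KT\oplus(\Box^4\D p\to\D^4\Box p)$ is not.

Reflexivity matters for the following reason. A reflexive point satisfies
$\D p\wedge\D\neg p$ as soon as it has one successor at which $p$ has the opposite
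value. So if a set $U$ can be reached from everywhere, then $\D p\wedge\D\neg p$
can be made true outside $U$ by choosing the values of $p$ layer by layer. This way
of extending a colouring comes from Seymour's work on the two-colouring of
hypergraphs and even cycles in digraphs \cite{Sey74}. In a descriptive frame, a
clopen set $U$ has only finitely many layers, and so the valuation is admissible.
The axiom then turns reachability into reachability in a fixed number of steps,
and this takes the place of transitivity. The borderline case $\min(a,b)=3$ needs
two further ingredients: a Baire category argument, and a Ramsey-theoretic analysis
of digraphs of diameter three.

\paragraph{Structure of the paper.}
Section \ref{sec:prelim} collects preliminaries on frames and their colourings.
Section \ref{sec:axioms} introduces the axioms and the frame conditions, and
Section \ref{sec:corr} proves that they correspond to one another. Canonicity is
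proved in Section \ref{sec:can} and the finite model property in Section
\ref{sec:fmp}. Section \ref{sec:neg} treats the remaining axioms and derives the
main theorem, and Section \ref{sec:concl} discusses further questions. The
combinatorial lemmas on diameter three are proved in Appendix \ref{sec:app}. They
are not needed for $\KTM$ itself.

\section{Preliminaries}\label{sec:prelim}

\subsection{Language and logics}

We work in ZFC, with the basic modal language over countably many variables, and
refer to \cite{BRV01} for background. We write $\KT\oplus\varphi$ for the least
normal logic containing $\Box p\to p$ and $\varphi$. A normal logic $L$ is
\emph{canonical} if it is valid in the underlying Kripke frame of every
descriptive frame for $L$. Equivalently, its variety of modal algebras is closed
under canonical extensions. It is \emph{strongly complete} if every $L$-consistent
set of formulas is satisfiable in a Kripke frame for $L$. Canonical logics are
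strongly complete.

\subsection{Frames, and their topologies}

\emph{All frames $(W,R)$ in this paper are nonempty and reflexive.} For
$U\subseteq W$, let $\D U$ be the set of points with an $R$-successor in $U$, and
let $\Box U=W\sm\D(W\sm U)$. We write $R^k[x]=\{y\mid xR^ky\}$. A set
$Y\subseteq W$ is \emph{generated} if $R[y]\subseteq Y$ for every $y\in Y$.

It is convenient to treat Kripke frames and descriptive frames together. By a
\emph{standard frame} we mean either a Kripke frame with the discrete topology, or
a descriptive frame with its Stone topology. In both cases the admissible sets are
the clopen sets, and validity refers to admissible valuations. We use the following
well-known facts. The topology is Hausdorff and has a basis of clopen sets, and it
is compact in the descriptive case. The relation $R$ is closed in $W^2$, and each
$R^k[x]$ is closed. The operation $\D$ preserves clopen sets, and hence open sets.
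A nonempty closed generated subset is a standard frame of the same kind, and
inherits the validity of formulas.

\subsection{Frames as digraphs}

We write $x\to y$, and speak of an \emph{arc}, if $xRy$ and $x\neq y$. A
\emph{walk} of length $k$ is a sequence $x_0\to\dots\to x_k$. It is a \emph{path}
if its points are distinct. It is \emph{closed} if $k>0$ and $x_k=x_0$, and is then
a \emph{cycle} if it has no other repetitions. A \emph{triangle} is a cycle of
length $3$, and a \emph{ray} is an infinite path $x_0\to x_1\to\cdots$. A set is
\emph{reachable} from $x$ if it meets some $R^k[x]$. A frame has \emph{diameter at
most $k$} if $R^k=W^2$. An \emph{endpoint} is a point $e$ with $R[e]=\{e\}$.

A point is \emph{good} if it lies on no cycle of even length. A closed walk of
length $4$ through $x$ is either a cycle or contains a cycle of length $2$ through
$x$. Hence:
\begin{itemize}
\item[(G1)] no closed walk of length $2$ or $4$ passes through a good point;
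\item[(G2)] in a frame of diameter at most $3$, every arc $x\to y$ with $x$ or $y$
good lies on a triangle.
\end{itemize}
For (G2), note that by (G1) a shortest path from $y$ to $x$ has length $2$.

\subsection{Weak colourings}

\begin{defi}
A \emph{weak colouring} of $(W,R)$ is a set $P\subseteq W$ such that
$\D P=\D(W\sm P)=W$.
\end{defi}

Thinking of $P$ and $W\sm P$ as two colours, this says that every point has an arc
to a point of the other colour. The next lemma adapts the extension argument of
\cite{Sey74} to admissible sets.

\begin{lem}[Propagation lemma]\label{lem:prop}
Let $P_0\subseteq U$ be clopen subsets of a standard frame, with $U$ reachable from
every point. Then there is a clopen set $P$ such that
\[
P\cap U=P_0\qquad\text{and}\qquad W\sm U\subseteq\D P\cap\D(W\sm P).
\]
\end{lem}
\begin{proof}
The clopen sets $U_k=\D^kU$ increase and cover $W$. Put
\[
P_{k+1}=P_k\cup\bigl(U_{k+1}\sm(U_k\cup\D P_k)\bigr),\qquad P=\bigcup_kP_k.
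\]
Each $P_k$ is clopen, and $P\cap U_k=P_k$. In the descriptive case, compactness
gives $U_k=W$ for some $k$. So $P$ is clopen in both cases. Let
$x\in U_{k+1}\sm U_k$. If $x\in\D P_k$, then $x\notin P$ and $x$ sees a point of
$P$. Otherwise $x\in P$, and $x$ sees a point of $U_k\sm P_k\subseteq W\sm P$. By
reflexivity, $x\in\D P\cap\D(W\sm P)$ either way.
\end{proof}

\begin{cor}\label{cor:core}
Let $S,S'$ be disjoint clopen subsets of a standard frame such that
$S\subseteq\D S'$, $S'\subseteq\D S$, and $S\cup S'$ is reachable from every point.
Then the frame has a clopen weak colouring.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:prop} with $U=S\cup S'$ and $P_0=S$.
\end{proof}

\begin{lem}\label{lem:weak}
\leavevmode
\begin{enumerate}
\item A Kripke frame of finite diameter has a weak colouring iff it has an even
cycle or a ray.
\item A Kripke frame in which a ray starts from every point has a weak colouring.
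\end{enumerate}
\end{lem}
\begin{proof}
1. A weak colouring yields an infinite walk along which the colours alternate.
Either this walk is a ray, or its first repetition closes an even cycle.
Conversely, given an even cycle or a ray, apply Corollary \ref{cor:core} to the
sets of its points in even and in odd position.

2. By Zorn's lemma there is a maximal partial two-colouring in which every coloured
point has an arc to a point of the other colour. Suppose that $z$ is uncoloured,
and take a ray from $z$. If the ray has no coloured point, colour it alternately.
Otherwise, colour the points before its first coloured point alternately, working
backwards. Both cases contradict maximality.
\end{proof}

\section{McKinsey axioms and their frame conditions}\label{sec:axioms}

Fix $a,b,c,d\geq1$ for the rest of the paper, and put
\[
L=\KT\oplus(\Box^a\D^cp\to\D^b\Box^dp),\qquad n=\min(a,b).
\]
A standard frame validates $L$ iff
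\begin{equation}\label{eq:ax}
\Box^a\D^cP\cap\Box^b\D^d(W\sm P)=\varnothing\quad\text{for every clopen }P.
\end{equation}
This condition is unchanged when $(a,c)$ and $(b,d)$ are exchanged. It fails
whenever the frame has a clopen weak colouring.

\begin{defi}
A frame satisfies
\begin{itemize}
\item[$(\mathrm E_n)$] if for every $x$, the set $R^n[x]$ contains an endpoint;
\item[$(\mathrm O_n)$] if for every $x$, the set $R^n[x]$ includes a nonempty
generated set which has diameter at most $n$, no even cycle and no ray.
\end{itemize}
\end{defi}

\begin{exa}\label{ex:small}
Let $Y$ be a frame with at least two points, no even cycle, and diameter at most
$n$. Then $n\neq1$, since otherwise $Y$ would have a cycle of length $2$. So
$(\mathrm O_1)$ is equivalent to $(\mathrm E_1)$.

If $n=2$, then $Y$ is a triangle. Indeed, suppose that $u\to v$ and $u\to w$ with
$v\neq w$. By (G2) both arcs lie on triangles, so an arc between $v$ and $w$ would
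give a closed walk of length $4$. Hence the shortest paths from $v$ to $w$ and from
$w$ to $v$ both have length $2$, which again gives such a walk. Thus exactly one
arc leaves each point, and $Y$ is an odd cycle of diameter at most $2$.

If $n=3$, then $Y$ can be infinite. Take a point $h$ and disjoint nonempty sets
$A,B$ not containing it, with all arcs from $h$ to $A$, from $A$ to $B$, and from
$B$ to $h$. Every cycle of this frame is a triangle.
\end{exa}

\begin{lem}\label{lem:suff}
A Kripke frame validates $L$ in each of the following cases:
\begin{enumerate}
\item it satisfies $(\mathrm E_n)$;
\item $c=d=1$, and every $R^n[x]$ includes a nonempty generated set without a weak
colouring.
\end{enumerate}
\end{lem}
\begin{proof}
If $x$ belongs to the intersection in \eqref{eq:ax}, then
$R^n[x]\subseteq\D^cP\cap\D^d(W\sm P)$ by reflexivity. The set on the right
contains no endpoint. If $c=d=1$, then $P$ restricts to a weak colouring of each of
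its nonempty generated subsets.
\end{proof}

\section{Correspondence}\label{sec:corr}

In this section we show that the conditions just introduced describe the frames of
$L$. We first derive this from a proposition about standard frames, which will also
yield canonicity, and then prove that proposition.

\begin{thm}[Correspondence]\label{thm:corr}
The Kripke frames of $L$ are the reflexive frames satisfying $(\mathrm E_n)$ if
$c+d\geq3$, and those satisfying $(\mathrm O_n)$ if $c=d=1$. If $c+d\geq3$ or
$n\leq3$, they are defined by a first-order sentence.
\end{thm}
\begin{proof}
The conditions are sufficient by Lemmas \ref{lem:suff} and \ref{lem:weak}.1, and
necessary by Proposition \ref{prop:min} below and Lemma \ref{lem:weak}.1. Clearly
$(\mathrm E_n)$ is first-order.

There is a number $N$ which bounds the length of paths in all frames of diameter at
most $3$ without even cycles. Otherwise, first-order compactness would give one
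such frame with arbitrarily long paths. With the discrete topology, it would
contradict Proposition \ref{prop:bounded}. Hence, for $n\leq3$, condition
$(\mathrm O_n)$ says the following: for each $x$ there is $y$ such that $R^n[y]$ is
a generated subset of $R^n[x]$ with diameter at most $n$, with no path of length
$N+1$, and with no even cycle of length at most $N+1$. This is a first-order
sentence. (For $n\leq2$, Example \ref{ex:small} gives the bound directly.)
\end{proof}

\begin{lem}[Reachability lemma]\label{lem:reach}
In a standard frame for $L$, if a clopen set $U$ is reachable from every point,
then $\D^nU=W$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:prop} with $P_0=\varnothing$. The resulting $P$ satisfies
$\D(W\sm P)=W$ and $W\sm U\subseteq\D P$. So \eqref{eq:ax} gives
$\Box^a(W\sm U)=\varnothing$, that is, $\D^aU=W$. Symmetrically, $\D^bU=W$.
\end{proof}

Call a set \emph{minimal} if it is minimal among the nonempty closed generated
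sets.

\begin{lem}\label{lem:exists}
In a standard frame for $L$, every nonempty closed generated set $Z$ includes a
minimal set.
\end{lem}
\begin{proof}
For descriptive frames this follows from compactness and Zorn's lemma. Suppose that
it fails in a Kripke frame. Then no point of $Z$ generates a minimal set, so every
$z\in Z$ reaches a point from which $z$ is not reachable. Starting from any
$z_0\in Z$, choose $z_1,z_2,\dots$ in this way, and concatenate paths from each
$z_i$ to $z_{i+1}$. The $i$th and $k$th paths are disjoint for $k\geq i+2$, because
$z_{i+1}$ is not reachable from $z_{i+2}$. So each point occurs finitely often in
the resulting infinite walk, and deleting closed subwalks leaves a ray from $z_0$.
By Lemma \ref{lem:weak}.2, $Z$ has a weak colouring. This is impossible, since $Z$
validates $L$.
\end{proof}

\begin{prop}\label{prop:min}
Let $x$ be a point of a standard frame for $L$. Then $R^n[x]$ includes a nonempty
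closed generated set $Y$ which has diameter at most $n$ and no clopen weak
colouring. If $c+d\geq3$ or $n=1$, then $Y$ consists of a single endpoint.
\end{prop}
\begin{proof}
Let $O$ be the open set $W\sm R^n[x]$, and put $Z=W\sm\bigcup_{k\geq0}\D^kO$. Then
$Z$ is a closed generated subset of $R^n[x]$. Suppose that $Z$ is empty. Then some
clopen $U\subseteq O$ is reachable from every point. For a Kripke frame take $U=O$.
For a descriptive frame, apply compactness to the cover by the sets $\D^kV$ with
$V\subseteq O$ clopen. Lemma \ref{lem:reach} now gives $x\in\D^nU$, contrary to the
definition of $O$. So $Z$ is nonempty, and includes a minimal set $Y$ by Lemma
\ref{lem:exists}.

From now on we work in the standard frame $Y$. It validates $L$, so it has no
clopen weak colouring. Let $U\subseteq Y$ be nonempty and clopen. The points from
which $U$ is not reachable form a proper closed generated subset of $Y$, which is
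empty by minimality. So $\D^nU=Y$ by Lemma \ref{lem:reach}. Hence for each $y\in Y$
the closed set $R^n[y]$ is dense in $Y$, and therefore equal to $Y$.

Suppose that $Y$ has at least two points. If $n=1$, every nonempty proper clopen
subset of $Y$ is a weak colouring, a contradiction. If $c+d\geq3$, we may assume
that $d\geq2$. Choose an arc $y\to z$ and disjoint clopen sets $U\ni y$ and
$V\ni z$. Replacing $U$ by $U\cap\D V$, we may assume that $U\subseteq\D V$. Lemma
\ref{lem:prop} with $P_0=U$ gives a clopen $P$ with $\D P=Y$ and
$Y\sm U\subseteq\D(Y\sm P)$. Since $V\subseteq Y\sm U$, we also have
$U\subseteq\D V\subseteq\D^2(Y\sm P)$. Thus $\D^cP=\D^d(Y\sm P)=Y$, contrary to
\eqref{eq:ax}.
\end{proof}

\begin{rem}\label{rem:local}
The correspondence is global in an essential way: $\mathrm M$ has no \emph{local}
first-order correspondent on reflexive frames. Take a cycle of length $m$, and add
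a point $x$ with arcs to all its points. Then $\mathrm M$ holds at $x$ under every
valuation iff $m$ is odd. By the usual Ehrenfeucht--Fra\"iss\'e argument, no
first-order formula expresses this for all $m$.
\end{rem}

\section{Canonicity}\label{sec:can}

\begin{thm}\label{thm:can}
If $c+d\geq3$ or $n\leq3$, then $L$ is canonical.
\end{thm}
\begin{proof}
Consider a descriptive frame for $L$. If $c+d\geq3$ or $n=1$, it satisfies
$(\mathrm E_n)$ by Proposition \ref{prop:min}. In the remaining cases $c=d=1$, and
the sets $Y$ given by that proposition have no weak colouring at all, by
Proposition \ref{prop:three} below. Either way, the underlying Kripke frame
validates $L$ by Lemma \ref{lem:suff}.
\end{proof}

It remains to pass from clopen colourings to arbitrary ones in diameter three. The
first step is to find sufficiently many good points.

\begin{lem}\label{lem:baire}
Let $Y$ be a descriptive frame of finite diameter, with countably many clopen sets
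and no clopen weak colouring. Then the good points are dense in $Y$.
\end{lem}
\begin{proof}
Let $m\geq2$ be even, and let $U_0,\dots,U_{m-1}$ be pairwise disjoint clopen sets.
Let $C$ be the set of points $x_0$ for which there is a cycle
$x_0\to\dots\to x_{m-1}\to x_0$ with $x_i\in U_i$ for all $i$. Since the $U_i$ are
disjoint and $R$ is closed, $C$ is a projection of a closed subset of $Y^m$. So $C$
is closed.

Suppose that $C$ includes a nonempty clopen set $V_0$. Put $V_m=V_0$, and
$V_i=U_i\cap\D V_{i+1}$ for $i=m-1,\dots,1$. Each point of $V_0$ lies on a cycle as
above, so $V_0\subseteq\D V_1$. Therefore Corollary \ref{cor:core} applies to the
union of the $V_i$ with $i$ even and the union of those with $i$ odd. This gives a
clopen weak colouring, a contradiction. Hence $C$ is nowhere dense.

Every point which is not good belongs to one of these countably many sets $C$. The
claim follows from the Baire category theorem.
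\end{proof}

\begin{prop}\label{prop:three}
A descriptive frame $Y$ of diameter at most $3$ with no clopen weak colouring has
no weak colouring.
\end{prop}
\begin{proof}
We first show that the paths in $Y$ have bounded length. Otherwise, choose a path
of each length, and a countable modal subalgebra of the algebra of clopen sets
which separates the points of each chosen path. Let $Y_0$ be the descriptive frame
dual to this subalgebra. It has no clopen weak colouring. The natural map from $Y$
onto $Y_0$ preserves $R$ and is injective on each chosen path. So $Y_0$ has
diameter at most $3$ and arbitrarily long paths. By Lemma \ref{lem:baire}, this
contradicts Proposition \ref{prop:bounded}.

In particular $Y$ has no ray. By Lemma \ref{lem:weak}.1 it remains to exclude even
cycles. Suppose there is one, and choose a clopen $P$ such that its points lie
alternately inside and outside $P$. Define clopen sets by $K_0=Y$ and
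\[
K_{k+1}=\bigl(P\cap\D(K_k\sm P)\bigr)\cup\bigl(\D(K_k\cap P)\sm P\bigr).
\]
Thus $K_k$ consists of the starting points of the walks of length $k$ which
alternate between $P$ and its complement. The sets $K_k$ decrease, and all contain
the cycle. Each point of $K_{k+1}\sm K_{k+2}$ has an arc to a point of
$K_k\sm K_{k+1}$. So if $K_k\neq K_{k+1}$, there is a path of length $k$. Hence
$K_k=K_{k+1}$ for some $k$. Corollary \ref{cor:core}, applied to $K_k\cap P$ and
$K_k\sm P$, now gives a clopen weak colouring, a contradiction.
\end{proof}

\section{The finite model property}\label{sec:fmp}

\begin{thm}\label{thm:fmp}
If $c+d\geq3$ or $n\leq3$, then $L$ has the finite model property and is decidable.
\end{thm}
\begin{proof}
Let $\varphi\notin L$. By Theorem \ref{thm:can}, $\varphi$ fails in a model based
on a Kripke frame $(W,R)$ for $L$. For each $x$, choose a generated set
$Y_x\subseteq R^n[x]$ which witnesses the condition in Theorem \ref{thm:corr}. If
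$c+d\geq3$, this is a single endpoint. Let $B=\bigcup_xY_x$. Then $B$ is generated.
Each path in $B$ lies within some $Y_x$, so these paths have bounded length, as in
the proof of Theorem \ref{thm:corr}.

We claim that bisimilarity with respect to the variables of $\varphi$ has finite
index on $B$. By downward recursion on $k$, let the \emph{type} of a path
$y_0\to\dots\to y_k$ in $B$ consist of the variables of $\varphi$ true at $y_k$,
the set $\{i\leq k\mid y_kRy_i\}$, and the set of types of the paths which extend
it by one arc. There are finitely many types. Relate the last points of two paths
of equal length whenever all their corresponding initial segments have equal types.
This relation is a bisimulation: a step to a point on the path is matched by
truncating both paths, and any other step by extending both. So two points whose
paths of length $0$ have the same type are bisimilar, which proves the claim.

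Let $x\sim y$ if $x$ and $y$ are both in $B$ and bisimilar, or both outside $B$ and
satisfy the same subformulas of $\varphi$. On the finite set $W/{\sim}$, relate two
classes if they have $R$-related members. This is a filtration, so it refutes
$\varphi$. The quotient map preserves $R$, and its restriction to $B$ is a bounded
morphism. Hence the image of $Y_x$ is a generated set within $n$ steps of the class
of $x$. If $Y_x$ is a single endpoint, so is its image. In any case the image has
no weak colouring, since one would pull back to $Y_x$. By Lemma \ref{lem:suff}, the
quotient frame validates $L$. Decidability follows because $L$ is finitely
axiomatized.
\end{proof}

\section{Failure of strong completeness}\label{sec:neg}

We now show that the bound $3$ is sharp.

\begin{thm}\label{thm:neg}
If $c=d=1$ and $n\geq4$, then $L$ is not strongly complete, its class of Kripke
frames is not elementary, and it is not determined by any elementary class of
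frames.
\end{thm}
\begin{proof}
Let $F_m$ consist of a path $v_0\to\dots\to v_{2m+1}$ and one more point $h$, with
arcs $h\to v_i$ for even $i$ and $v_j\to h$ for odd $j$. Every point reaches $h$,
and is reached from $h$, in at most two steps. So $F_m$ has diameter at most $4$.
Its cycles have the form $h\to v_i\to\dots\to v_j\to h$ with $i$ even and $j$ odd,
and so have odd length $j-i+2$. Hence $F_m$ satisfies $(\mathrm O_n)$ and validates
$L$.

Let $\Gamma$ consist of the formulas
\[
\Box^k\D^4q_0,\qquad\Box^k(q_i\to\D q_{i+1}),\qquad\Box^k\neg(q_i\wedge q_j)
\qquad(k,i,j\geq0,\ i\neq j).
\]
Each finite subset of $\Gamma$ is satisfied in a sufficiently large $F_m$, by
making $q_i$ true exactly at $v_i$ for $i\leq2m+1$.

Suppose that $\Gamma$ holds at a point of a model based on a Kripke frame for $L$,
and pass to the submodel generated by that point. Let $S$ be the union of the truth
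sets of the $q_i$ with $i$ even, and $S'$ the union of those with $i$ odd.
Corollary \ref{cor:core} gives a weak colouring, contrary to \eqref{eq:ax}.

Thus $\Gamma$ is $L$-consistent, but is not satisfiable in a Kripke frame for $L$.
It is finitely satisfiable in the class of all frames for $L$, and in every class
which determines $L$. By \L o\'s's theorem, none of these classes is closed under
ultraproducts.
\end{proof}

Theorems \ref{thm:corr}, \ref{thm:can}, \ref{thm:fmp} and \ref{thm:neg} together
give the classification.

\begin{thm}[Main]\label{thm:main}
Let $a,b,c,d\geq1$ and $L=\KT\oplus(\Box^a\D^cp\to\D^b\Box^dp)$. The following are
equivalent:
\begin{enumerate}
\item $c+d\geq3$ or $\min(a,b)\leq3$;
\item $L$ is canonical;
\item $L$ is strongly complete;
\item the Kripke frames of $L$ are defined by a first-order sentence;
\item $L$ is determined by an elementary class of frames.
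\end{enumerate}
When these conditions hold, $L$ has the finite model property and is decidable.
\end{thm}

\begin{cor}
$\KTM$ is canonical, has the finite model property and is decidable. Its frames are
defined by
\[
\forall x\,(xRx)\ \wedge\ \forall x\,\exists y\,\bigl(xRy\wedge\forall z\,(yRz\to z=y)\bigr),
\]
and it contains Lemmon's logic $\KM^\infty$.
\end{cor}
\begin{proof}
Take $a=b=c=d=1$ in Theorems \ref{thm:main} and \ref{thm:corr}, and use Example
\ref{ex:small}. The formulas \eqref{eq:lemmon} are valid in these frames, so they
are theorems by completeness.
\end{proof}

\section{Conclusions and further directions}\label{sec:concl}

\paragraph{Scope of the classification.}
Consider a modal reduction principle $\sigma p\to\tau p$, where $\sigma$ and $\tau$
are strings of boxes and diamonds with at most one alternation each. If
$\sigma=\D^i\Box^j$, the principle is a Sahlqvist formula. If $\tau=\Box^i\D^j$, it
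becomes one after contraposition and substitution of $\neg p$ for $p$. The
remaining principles are those of Theorem \ref{thm:main}. So canonicity and
first-order definability over $\KT$ are now determined for all principles with at
most one alternation on each side.

\paragraph{Global correspondence.}
The clopen sets produced by Lemma \ref{lem:prop} are given by terms whose depth
depends on the frame and on the set $U$. Moreover, the proof of Proposition
\ref{prop:min} uses the validity of the axiom at points other than $x$, and Remark
\ref{rem:local} shows that this cannot be avoided. It would be interesting to find
a syntactic class of formulas for which substitutions of this kind always yield a
first-order correspondent.

\paragraph{Further directions.}
Theorem \ref{thm:neg} does not decide whether $\KT\oplus(\Box^n\D p\to\D^n\Box p)$
is Kripke complete, or decidable, for $n\geq4$. We leave these questions open, as
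well as the classification over $\KT$ of reduction principles with more
alternations.

\appendix
\section{Appendix}\label{sec:app}

Throughout this appendix, $Y$ is a frame of diameter at most $3$. Sections
\ref{ssec:hub} and \ref{ssec:tri} use no topology. They show that some finite set
meets every triangle through a good point. Section \ref{ssec:paths} deduces the
bound on the length of paths. We write $Q(r)$ for the point in position $r$ of a
walk $Q$, counting from $0$. Two walks are \emph{disjoint} if they have no point in
common.

\subsection{Short walks between good points}\label{ssec:hub}

The next proof applies Ramsey's theorem to patterns of equalities, in the manner of
Erd\H{o}s and Rado \cite{ER50}.

\begin{lem}\label{lem:hub}
Let $x_0,x_1,\dots$ be distinct good points. For $i\neq j$, let $Q_{i,j}$ be a walk
from $x_i$ to $x_j$ of length at most $4$. Suppose that either all these walks have
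length at most $3$, or there is a point $h$ with $h\to x_i$ for all $i$. Then there
are an infinite set $I$ of indices, a point $g$, and numbers $0<r<\ell$, such that
\[
Q_{i,j}\text{ has length }\ell\quad\text{and}\quad Q_{i,j}(r)=g,
\]
either for all $i<j$ in $I$ or for all $i>j$ in $I$.
\end{lem}
\begin{proof}
By Ramsey's theorem we may pass to a subsequence which is \emph{homogeneous} in the
following sense. The length of $Q_{i,j}$ depends only on whether $i<j$, and the
truth of $Q_{i,j}(r)=Q_{k,m}(s)$ depends only on $r$, $s$ and the order type of
$(i,j,k,m)$. It suffices to find a position which is occupied by one fixed point in
all $Q_{i,j}$ with $i<j$, or in all those with $i>j$. Such a position is neither
the first nor the last, because the $x_i$ are distinct. Assume that there is none.

\smallskip\noindent
\emph{Step 1. If $\{i,j\}\cap\{k,m\}=\varnothing$, then $Q_{i,j}$ and $Q_{k,m}$ are
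disjoint.}
Suppose that $Q_{i,j}(r)=Q_{k,m}(s)$. By homogeneity we may take all four indices
to be even. Adding $1$ to $i$ or to $j$ does not change the order type, so
$Q_{i+1,j}(r)=Q_{i,j}(r)=Q_{i,j+1}(r)$. By homogeneity again, among the pairs
ordered like $(i,j)$, changing either index does not change the point in position
$r$. So this point is fixed, contrary to our assumption.

\smallskip\noindent
\emph{Step 2. For $i<j<k$, the walks $Q_{i,j}$ and $Q_{j,k}$ share a point other
than $x_j$.}
Otherwise they share only $x_j$, for all $i<j<k$. Consider the concatenations
\[
Q=Q_{2,4}\,Q_{4,0}\,Q_{0,3}\qquad\text{and}\qquad Q'=Q_{3,5}\,Q_{5,1}\,Q_{1,2}.
\]
The triples $(2,4,0)$ and $(3,5,1)$ have the same order type, and so do $(4,0,3)$
and $(5,1,2)$. In each of $Q$ and $Q'$, the first and last parts are disjoint by
Step 1. Hence $Q$ and $Q'$ have the same length and the same pattern of
repetitions. Deleting corresponding closed subwalks leaves a path from $x_2$ to
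$x_3$ and a path from $x_3$ to $x_2$ of equal length. Moreover, $Q_{1,2}$ and
$Q_{2,4}$ share only $x_2$, while $Q_{0,3}$ and $Q_{3,5}$ share only $x_3$. Any
other part of $Q$ and part of $Q'$ are disjoint by Step 1. So the two paths form an
even cycle through $x_2$, a contradiction.

\smallskip\noindent
\emph{Step 3. The walks $Q_{i,j}$ with $i<j$ have length $4$. Moreover, there are
points $u_1,u_2,\dots$ such that, for $1\leq i<j$, the walk $Q_{i,j}$ contains the
arc $u_i\to u_j$.}
Let $\ell$ be the length of these walks. By Step 2 and homogeneity, there are $r,s$
with $Q_{j,k}(r)=Q_{i,j}(s)\neq x_j$ for all $i<j<k$. This point depends only on
$j$; call it $u_j$. Thus
\[
Q_{i,j}(r)=u_i\quad\text{and}\quad Q_{i,j}(s)=u_j\qquad(1\leq i<j).
\]
The $u_j$ are distinct, for otherwise homogeneity would make the point in position
$r$ fixed. So $r\neq s$. We have $r\neq0$ and $s\neq\ell$, since $u_j\neq x_j$. We
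have $r\neq\ell$ and $s\neq0$, since the $x_i$ are distinct. So $\ell\in\{3,4\}$.

The first $r$ steps of $Q_{2,3}$, followed by the last $\ell-s$ steps of $Q_{1,2}$,
form a closed walk through $x_2$ of length $\ell+r-s$. By (G1) this excludes
$\ell=3$, and also the case $\ell=4$, $(r,s)=(1,3)$. If $\ell=4$ and $s<r$, follow
$Q_{2,3}$ from $x_2$ to $u_3$, then $Q_{1,3}$ from $u_3$ to $u_1$, and then
$Q_{1,2}$ from $u_1$ to $x_2$. This closed walk has length $s+(r-s)+(4-r)=4$, again
contrary to (G1). Hence $\ell=4$ and $s=r+1$, as claimed.

\smallskip
By Step 3 and the hypothesis, there is a point $h$ with $h\to x_i$ for all $i$. By
(G2) there is $w$ with $x_{10}\to w\to h$. So there is a path $T$ from $u_{10}$ to
$h$ which uses only $w$, $h$ and points of $Q_{9,10}$. The walks $Q_{1,2}$,
$Q_{3,4}$, $Q_{5,6}$, $Q_{7,8}$ and $Q_{9,10}$ are pairwise disjoint. Hence two of
the first four, say $Q_{i,i+1}$ and $Q_{k,k+1}$ with $i<k$, are disjoint from $T$.
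Take a path $T'$ from $x_i$ to $u_i$ within $Q_{i,i+1}$. Following $h\to x_i$, then
$T'$, then $u_i\to u_{10}$, and then $T$, we obtain a cycle through $x_i$.
Replacing $u_i\to u_{10}$ by $u_i\to u_k\to u_{10}$ gives a cycle through $x_i$
which is longer by one. One of these two cycles is even, a contradiction.
\end{proof}

\subsection{Triangles through good points}\label{ssec:tri}

\begin{lem}\label{lem:tri}
Some finite set $H\subseteq Y$ meets every triangle which contains a good point.
\end{lem}
\begin{proof}
Otherwise there are infinitely many pairwise disjoint triangles
$x_i\to y_i\to z_i\to x_i$ with $x_i$ good. For every infinite set $J$ of indices,
we claim:
\begin{itemize}
\item[(a)] if some point has arcs to all $x_i$ with $i\in J$, then there is $g$
with $x_i\to g\to z_i$ for infinitely many $i\in J$;
\item[(b)] if some point receives arcs from all $x_i$ with $i\in J$, then there is
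$h$ with $y_i\to h\to x_i$ for infinitely many $i\in J$.
\end{itemize}
For (a), let $Q_{i,j}$ be a shortest path from $x_i$ to $z_j$, followed by the arc
$z_j\to x_j$. Take $I\subseteq J$, $g$, $r$ and $\ell$ from Lemma \ref{lem:hub}, and
let $i\in I$ be any index but the least. Among the walks to which the conclusion of
that lemma applies, one starts at $x_i$ and one ends at $x_i$. Joining them at $g$
gives a closed walk of length $\ell$ through $x_i$. So $\ell=3$ by (G1). Position
$2$ of these walks is occupied by the distinct points $z_j$, so $r=1$. Hence
$x_i\to g\to z_i$. Claim (b) is claim (a) for the frame with all arcs reversed,
which has the same diameter and the same good points.

Now apply Lemma \ref{lem:hub} to shortest paths from $x_i$ to $x_j$. Here
$\ell\leq3$, so $r=1$ or $r=\ell-1$. Thus the hypothesis of (a) or of (b) holds for
some infinite $J$. The conclusion of each claim supplies the hypothesis of the
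other. Applying both, we obtain $g$ and $h$ such that
\[
x_i\to g\to z_i\qquad\text{and}\qquad y_i\to h\to x_i
\]
hold together for infinitely many $i$. By (G1), $g\neq h$. Choose two such indices
$i\neq j$ whose triangles avoid $g$ and $h$. Then
\[
x_i\to y_i\to h\to x_j\to g\to z_i\to x_i
\]
is a cycle of length $6$ through a good point, a contradiction.
\end{proof}

\subsection{Bounding the length of paths}\label{ssec:paths}

\begin{prop}\label{prop:bounded}
Let $Y$ be a standard frame of diameter at most $3$ in which the good points are
dense. Then the paths in $Y$ have bounded length.
\end{prop}
\begin{proof}
We begin with an approximation property:
\begin{itemize}
\item[$(*)$] if an open subset of $Y^{m+1}$ contains a path, then it contains a
path whose first point is good.
\end{itemize}
Indeed, choose a neighbourhood $O_0\times\dots\times O_m$ of the given path inside
the open set, with the $O_i$ open and pairwise disjoint. Put $O'_m=O_m$ and
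$O'_i=O_i\cap\D O'_{i+1}$ for $i<m$. Then $O'_0$ is open and nonempty, and any good
point in it starts a path as required.

Let $H$ be as in Lemma \ref{lem:tri}. Call $h\in H$ an \emph{apex} of an arc
$x\to y$ in $Y\sm H$ if $y\to h\to x$. Since $R$ is closed, not having $h$ as an
apex is an open condition on $(x,y)$.

Every arc in $Y\sm H$ has an apex. Otherwise, by $(*)$, some arc $x\to y$ in
$Y\sm H$ with $x$ good has none. By (G2) this arc lies on a triangle. The third
point of that triangle must belong to $H$, and is then an apex.

For $G\subseteq H$, a \emph{$G$-path} is a path in $Y\sm H$ such that every apex of
each of its arcs belongs to $G$. Suppose that $Y$ has arbitrarily long paths. Since
$H$ is finite, there are arbitrarily long $H$-paths. Choose $G\subseteq H$ minimal
such that there are arbitrarily long $G$-paths. By minimality, there is a number
$m$ such that every $G$-path of length $m$ has, for each $g\in G$, an arc with apex
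$g$.

Being a $G$-path is an open condition on paths of a given length. So by $(*)$ there
are arbitrarily long $G$-paths $y_0\to y_1\to\cdots$ with $y_0$ good. Take one of
length at least $3m+5$. Let $h$ be an apex of $y_0\to y_1$, and $g$ an apex of
$y_1\to y_2$. Then $g\neq h$, since otherwise $y_0\to y_1\to y_2\to h\to y_0$ would
be an even cycle. By the choice of $m$, there are indices with
\[
2<j,\qquad j+1<k,\qquad k<l,
\]
such that $g$ is an apex of both $y_j\to y_{j+1}$ and $y_k\to y_{k+1}$, and $h$ is
an apex of $y_l\to y_{l+1}$.

Consider the cycle $y_0\to\dots\to y_{l+1}\to h\to y_0$. For each of the three
pairs
\[
(s,t)=(2,j),\quad(2,k),\quad(j+1,k),
\]
we have $y_s\to g\to y_t$. Substituting these two arcs for the segment from $y_s$
to $y_t$ gives another cycle through $y_0$. All cycles through $y_0$ are odd, so
$t-s$ is even in each case. Thus $j$, $k$ and $k-j-1$ are all even, which is
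impossible.
\end{proof}

\end{document}
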